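# The Strong Converse and the Dispersion of Gaussian Multiple Access with Feedback and Three or More Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2002, Kramer designed a feedback code for the $K$-user Gaussian multiple-access channel with equal powers. Sula, Gastpar and Kramer later showed, by a weak converse, that its sum rate is the sum capacity. A strong converse has been available only where the cut-set bound is tight, and for $K\ge3$ that bound is loose in general. We prove that the strong converse holds, with an exponential rate, for every number of users and every power. For every $K\ge3$ we also find the sum-rate dispersion in closed form and show that the second-order capacity region at the symmetric point is a half-space. The converse uses genie-aided modified information densities, built so that one weighted combination of them depends on the separate inputs only through their total energy.

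## I. Introduction

Fixed-error asymptotics describe what codes of large blocklength $n$ can do when the error probability is held at a constant $\epsilon\in(0,1)$. Following Strassen [1], Hayashi [2] and Polyanskiy, Poor and Verdú [3] showed that the largest code for the Gaussian channel with signal-to-noise ratio $P$ satisfies

$$\log M^*=n\mathsf C(P)+\sqrt{n\mathsf V(P)}\,\Phi^{-1}(\epsilon)+o(\sqrt n).\tag{1}$$

Here $\mathsf C(P)=\frac12\log(1+P)$, $\mathsf V(P)=\frac{P(P+2)}{2(P+1)^2}$, and $\Phi$ is the standard Gaussian distribution function. The first term does not depend on $\epsilon$, which is the *strong converse*. The second term identifies the *dispersion*, which governs the speed of approach to capacity. Noiseless feedback changes neither term [4].

With several transmitters, feedback does matter, because it lets them correlate their signals. If $K$ users each have power $P$, the feedback sum capacity is the positive solution $C$ of

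$$4\sinh^2C=K^2P\,\bigl(1-e^{-2C/K}\bigr).\tag{2}$$

This paper asks whether sum rates above $C$ force the error probability to one, and what the analogue of (1) is.

### A. Prior Work

Ozarow [5] found the two-user feedback capacity region by extending the Schalkwijk–Kailath scheme [6]. Kramer's Fourier-modulated code [7] achieves the rate (2) for all $K$, and it meets the cut-set bound when $P$ exceeds a threshold that depends on $K$. For the remaining powers, Kramer and Gastpar [8] brought in the dependence-balance argument of Hekstra and Willems [9]. Ardestanizadeh, Wigger, Kim and Javidi [10] proved that (2) is optimal among linear feedback codes. Sula, Gastpar and Kramer [11] proved it optimal among all codes, by combining dependence balance with the factorization method of Geng and Nair [12]; see also [13]. These converses rest on Fano's inequality and are tight only for vanishing error probability.

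For non-vanishing error, the closest result is that of Fong and Tan [14]. They showed that rates outside the cut-set bound of a Gaussian network force the error probability to one. This gives the strong converse for two users and at high power, but it says nothing about rates between $C$ and the cut-set bound. Truong, Fong and Tan [15] found the two-user $\epsilon$-capacity region under expected power constraints.

More is known without feedback. The strong converse holds [16], [17], the second-order term is $O(\sqrt n)$ [18], and Tan has recently determined the two-user second-order regions [19], [20]. Those results concern independent channel inputs, and feedback destroys this independence. For the feedback channel with $K\ge3$, we know of no earlier strong converse where the cut-set bound is loose, and of no dispersion result at any power.

### B. Our Main Contribution

We prove the strong converse for all $K$ and $P$. For $K\ge3$ we show that the largest product of message-set sizes satisfies

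$$\log M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n),\qquad V=2\Bigl(P\frac{dC}{dP}\Bigr)^2\coth C.\tag{3}$$

Our starting point is the converse of Le, Tan and Motani [21] for the Gaussian interference channel with very strong interference. They let a genie reveal one user's message and apply a Verdú–Han bound [22]. Their auxiliary output distributions make the means and covariances of the information densities depend on the codewords only through their energies. The joint behaviour of the inputs then never has to be controlled.

Fixed Gaussian auxiliary distributions lead here only to cut-set inequalities. We therefore first pass each output through the increasing map that makes it standard Gaussian given the past, and choose the auxiliary distributions in this coordinate. A weighted combination of the resulting densities splits exactly into the total energy, a noise martingale, and a remainder with nonpositive drift. Maps of this kind appear in posterior matching [23] and in Rioul's proof of the entropy power inequality [24]. The Lipschitz property that we need is a special case of an inequality of Bakry and Ledoux [25].

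The direct part uses Kramer's code in the control-theoretic form of [26], [10]. This code fails if any one of the $K$ users runs out of energy, while the converse involves only one error event. As in [21], the extra events must be removed at negligible cost. We do this by showing that, for $K\ge3$, small changes in the modulation frequencies move energy between the users.

### C. Paper Organization

Section II sets up the problem. Section III states and discusses the results, and Section IV lists some questions that they leave aside. The proofs are in the Appendix.

## II. System Model and Problem Formulation

At time $t=1,\dots,n$ the receiver observes

$$Y_t=X_t+Z_t,\qquad X_t\triangleq\sum_{j=1}^KX_{jt},$$

where the $Z_t$ are independent standard Gaussians. The messages $W_1,\dots,W_K$ are independent of each other and of the noise, and $W_j$ is uniform on $\{1,\dots,M_j\}$. We write $W=(W_1,\dots,W_K)$ and $M=\prod_jM_j$.

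A *feedback code* consists of measurable encoders $X_{jt}=f_{jt}(W_j,Y^{t-1})$ and a decoder $\hat W=\hat W(Y^n)$. Its error probability is $\epsilon_n=\Pr(\hat W\ne W)$. The code is *admissible* if, as in [4], [14],

$$\sum_{t=1}^nX_{jt}^2\le nP\quad\text{almost surely, for every }j.\tag{4}$$

Logarithms are natural, $\phi=\Phi'$, and $\mathcal N(\cdot\,;m,v)$ is the Gaussian density with mean $m$ and variance $v$.

**Definition 1.** For $x>0$ let

$$\mathsf P_K(x)\triangleq\frac{4\sinh^2x}{K^2(1-e^{-2x/K})}.$$

Let $C=C_K(P)$ be the solution of $\mathsf P_K(C)=P$, and put

$$\kappa\triangleq K(e^{2C/K}-1),\qquad V\triangleq\frac{\coth C}{2(\coth C-1/\kappa)^2}.\tag{5}$$

The logarithmic derivative of $\mathsf P_K$ at $C$ is $2(\coth C-1/\kappa)$. It is positive because $\kappa>2C$ and $\coth C>1/C$. Thus $\mathsf P_K$ increases from $0$ to $\infty$, $C$ is well defined, and (5) agrees with (3).

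**Definition 2.** $M^*(n,\epsilon)$ is the largest $M$ among admissible codes of length $n$ with $\epsilon_n\le\epsilon$. A vector $\mathbf L\in\mathbb R^K$ is *$\epsilon$-achievable* if some sequence of admissible codes satisfies $\limsup_n\epsilon_n\le\epsilon$ and

$$\liminf_{n\to\infty}\frac{\log M_j-nC/K}{\sqrt n}\ge L_j\quad\text{for every }j.$$

The closure of the set of these vectors is the *second-order capacity region* $\mathcal L(\epsilon)$.

## III. Main Results

**Theorem 1.** *Let $K\ge2$, $P>0$ and $R>C$. There are constants $c,\zeta>0$ such that every feedback code with $\log M\ge nR$, admissible or not, satisfies*

$$\Pr\Bigl(\hat W=W,\ \sum_{j,t}X_{jt}^2\le nKP\Bigr)\le c\,e^{-\zeta n}.\tag{6}$$

*In particular, every admissible code with $\log M\ge nR$ has $\epsilon_n\ge1-ce^{-\zeta n}$.*

**Theorem 2.** *Let $K\ge3$, $P>0$ and $0<\epsilon<1$. Then*

$$\log M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n)$$

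*and*

$$\mathcal L(\epsilon)=\Bigl\{\mathbf L\in\mathbb R^K:\ \sum_{j=1}^KL_j\le\sqrt V\,\Phi^{-1}(\epsilon)\Bigr\}.$$

The proofs occupy Section V.

**Example 1.** Take $K=8$ and $P=1$. Then $C\approx1.559$ and $V\approx0.792$. For Gaussian inputs with all pairwise correlations equal to $0.3$, the cut-set constraint on any $k$ users is $\mathsf C\bigl(2.17k/(3.1-0.3k)\bigr)$. Equal rates with sum $1.59$ satisfy this constraint for every $k=1,\dots,8$. Hence [14] does not rule out the sum rate $1.59$ at a fixed error probability, and Theorem 1 does.

### A. Remarks Concerning Theorems 1 and 2

1. For $K=1$, formula (5) reduces to $\mathsf V(P)$. In contrast to $\mathsf V(P)$, the dispersion $V$ can exceed $1/2$, as Example 1 shows.

2. The converse uses only the sum of the constraints (4). For $K\ge3$, therefore, letting the users pool their energy improves neither the sum capacity nor the dispersion. Requiring equal message sizes also costs nothing at second order.

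3. The converse bounds $\alpha\tilde\imath_0-\sum_j\tilde\imath_j$, where $\alpha=\kappa\coth C$. The density $\tilde\imath_0$ measures information about $W$, and $\tilde\imath_0-\tilde\imath_j$ measures what remains once a genie has revealed $W_j$. The combination equals
$$\sum_j(\tilde\imath_0-\tilde\imath_j)+(\alpha-K)\tilde\imath_0 .$$
If $\alpha<K$, the last weight is negative, so this is not a positive combination of cut-set quantities. For fixed $P$ we have $\alpha=O(\log K)$, so this happens for all large $K$. The proof does not use the converse of [11].

4. Suppose that (4) is imposed only in expectation. Then the $\epsilon$-sum-capacity is $C_K(P/(1-\epsilon))$, which extends the sum-rate result of [15] to all $K$.

   For the converse, take $P'>P/(1-\epsilon)$. By Markov's inequality, the event in (6) with $P'$ in place of $P$ has probability at least $1-\epsilon_n-P/P'$. This stays bounded away from zero, so Theorem 1 limits the rate to $C_K(P')$.

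   For achievability, leave the first channel use idle, and let all users stay silent if $Y_1\le\Phi^{-1}(\epsilon)$. Otherwise use the code of Lemma 4 below, with Fourier parameters for a power slightly less than $P/(1-\epsilon)$.

5. The estimates in the direct part hold for each message tuple. Theorem 2 therefore holds for the maximal error probability as well.

## IV. Reflections

The assumption $K\ge3$ enters only in Lemma 5. The second-order converse is valid for two users, but we do not claim that it is tight there. We have not optimized the exponent in Theorem 1 or the remainder in Theorem 2, and we have not treated unequal powers.

Dependence balance also gives weak converses for two-way channels and for channels with generalized feedback [9], [13]. It would be interesting to know which of these have a pathwise form like Lemma 2, and hence a strong converse.

## V. Appendix

Throughout, $c$ denotes a positive constant that may change from line to line. It depends only on $K$, $P$ and any fixed second-order rates. We write $O_{\mathrm p}$ for order in probability.

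### A. Proof of Theorems 1 and 2: Converse Part

Define

$$u=e^C,\qquad s=e^{-C/K},\qquad\theta=\frac{\kappa}{u-u^{-1}},\qquad\alpha=\theta(u+u^{-1}),\qquad\nu=\frac{\theta^2s^2}2 .$$

Then $\alpha=\kappa\coth C>2$. From (2) and (5),

$$\frac{\alpha+\kappa}2=\theta u,\qquad\frac\alpha2-\frac\theta u=\frac\kappa2=KP\nu,\qquad\sigma^2\triangleq\frac{\theta^2}2(u^2-u^{-2})=(\alpha-1)^2V.\tag{7}$$

Fix a feedback code, and let $\mathcal S$ be the event in (6). Fix $B\ge\max\{2,K\sqrt P\}$ and put $\eta=1/B$. Constants denoted $c$ do not depend on $B$.

We flag the times of large input by $J_t=1\{|X_t|>B\}$, and set $J_{n+1}=0$. On $\mathcal S$ we have $\sum_tX_t^2\le K^2Pn$, so at most $K^2Pn/B^2$ times are flagged. The symbol $\sum'$ denotes a sum over the unflagged times. We use two filtrations,

$$\mathcal F_t=\sigma(W,Y^t),\qquad\mathcal G_t=\sigma(Y^t,J^{t+1})\subset\mathcal F_t .$$

The flag $J_t$ is known at time $t-1$ in both, and $Z_t$ is independent of $\mathcal F_{t-1}$. We write $\mathbb E_t$ and $\mathrm{Var}_t$ for the mean and variance given $\mathcal G_{t-1}$.

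Given $\mathcal G_{t-1}$, the input $X_t$ takes finitely many values. Let $m_t=\mathbb E_tX_t$. Let $p_t$ be the conditional density of $Y_t$, and define

$$g_t(y)=\Phi^{-1}\Bigl(\int_{-\infty}^yp_t\Bigr),\qquad G_t=g_t(Y_t),\qquad U_t=\frac1{g_t'(Y_t)}.$$

The map $g_t$ is a smooth increasing bijection of $\mathbb R$, and $p_t=\phi(g_t)g_t'$. Our modified information densities are

$$\tilde\imath_0={\sum}'\log\frac{\phi(Z_t)}{p_t(Y_t)},\qquad\tilde\imath_j={\sum}'\log\frac{\mathcal N\bigl(G_t;\ \theta s^2(X_{jt}-\eta m_t/K),\ s^2\bigr)}{\phi(G_t)}\quad(1\le j\le K).$$

The next three lemmas are proved in Subsections D–F. The first is a non-asymptotic bound of Verdú–Han type.

**Lemma 1.** *Let $\Gamma=cnB^{-2}\log B$, for a suitable $c$. For every $\gamma>0$ and $1\le j\le K$,*

$$\Pr(\mathcal S,\ \tilde\imath_0\le\log M-\Gamma-\gamma)\le e^{-\gamma},\qquad\Pr(\mathcal S,\ \tilde\imath_j\ge\log M_j+\Gamma+\gamma)\le e^{-\gamma}.$$

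The second shows that the separate inputs enter only through their total energy.

**Lemma 2.** *On every sample path,*

$$\alpha\tilde\imath_0-\sum_{j=1}^K\tilde\imath_j={\sum}'\Bigl[(\alpha-1)C+\nu\Bigl(\sum_jX_{jt}^2-KP\Bigr)+D_t+E_t+H_t\Bigr],$$

*where*

$$\begin{aligned}
D_t&=\theta\Bigl(G_tZ_t-\frac1{U_t}\Bigr)-\frac\alpha2(Z_t^2-1),\qquad E_t=\frac{2\nu\eta}Km_tZ_t,\\
H_t&=\alpha\log\frac{U_t}u+\theta\Bigl(\frac1{U_t}-\frac1u\Bigr)-\theta G_t(Y_t-m_t-uG_t)\\
&\qquad-\theta(1-\eta)m_tG_t-\frac{\nu\eta}Km_t(2Y_t-\eta m_t).
\end{aligned}$$

Note that $E_t$ is a martingale difference for $(\mathcal F_t)$, and that $H_t$ is $\mathcal G_t$-measurable. The third lemma gives the statistics of the other terms.

**Lemma 3.** *On $\{J_t=0\}$, put $\delta_t=-\mathbb E_tH_t$. The following hold there.*

(a) *Given $\mathcal G_{t-1}$, $G_t$ is standard Gaussian. Also $U_t\ge1$, $|Y_t-G_t|\le B$ and $\mathbb E_tU_t\le1+B$.*

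(b) *$\mathbb E_t[(U_t-u)^2/U_t]+m_t^2/B\le c\,\delta_t$. In particular $\delta_t\ge0$.*

(c) *$\mathrm{Var}_tH_t\le cB\ell^2\delta_t+cB^2e^{-\ell^2/4}$ whenever $1\le\ell\le B$.*

(d) *$\mathbb E[D_t|\mathcal F_{t-1}]=0$ and $\mathbb E[D_t^2|\mathcal F_{t-1}]=\mathbb E[w_t|\mathcal F_{t-1}]$, where*

$$w_t=\theta^2(G_t^2+U_t^{-2})-2\alpha\theta U_t^{-1}+\alpha^2/2 .$$

On $\mathcal S$, the energy terms in Lemma 2 sum to at most $\nu KP$ times the number of flags. Lemmas 1 and 2 therefore give our basic inequality. On $\mathcal S$, outside an event of probability at most $(K+1)e^{-\gamma}$,

$$(\alpha-1)(\log M-nC)\le{\sum}'(D_t+E_t+H_t)+c\,(\gamma+nB^{-2}\log B).\tag{8}$$

**Proof of Theorem 1.** Put $r=(\alpha-1)(R-C)/4$. Choose a large constant $B$ and $\gamma=\gamma_0n$ with $\gamma_0>0$ small, so that the last term of (8) is at most $rn$. Then (8) forces one of $\sum'D_t$, $\sum'E_t$, $\sum'H_t$ to be at least $rn$.

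By Lemma 3, the increments of these sums have nonpositive conditional means. This holds in $(\mathcal F_t)$ for the first two sums and in $(\mathcal G_t)$ for the third. At unflagged times $|m_t|\le B$, $|G_t|\le|Z_t|+2B$ and $|Y_t|\le|G_t|+B$. So for a constant $c_B$,

$$|D_t|+|E_t|\le c_B(1+Z_t^2),\qquad|H_t|\le c_B(1+G_t^2+\log U_t).$$

Since $\mathbb E_tU_t\le1+B$, there is $\lambda_0>0$ such that $e^{\lambda_0|\xi|}$ has uniformly bounded conditional mean for each increment $\xi$. The inequality $e^x\le1+x+x^2e^{|x|}$ then bounds the conditional mean of $e^{\lambda\xi}$ by $e^{c_B'\lambda^2}$ for $0<\lambda\le\lambda_0/2$. Each sum thus reaches $rn$ with probability at most $e^{-n(\lambda r-c'_B\lambda^2)}$. Taking $\lambda$ small proves (6). ∎

**Converse part of Theorem 2.** Fix a real $L$, and consider admissible codes with $\log M\ge nC+\sqrt nL$ along any sequence of blocklengths tending to infinity. Both converse statements follow once we show that

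$$\liminf\epsilon_n\ge\Phi(L/\sqrt V).\tag{9}$$

Now $\Pr(\mathcal S)=1-\epsilon_n$. Take $B=n^{1/3}$ and $\gamma=\ell=\log n$, and let $\Lambda=\sum'\delta_t$.

*Step 1: the remainder terms.* For large $n$, Lemma 3(c) gives $\sum'\mathrm{Var}_tH_t\le c_1B\ell^2\Lambda+1$, with $c_1$ a constant. Apply Lemma 6 in the filtration $(\mathcal G_t)$, with $\lambda=1/(2c_1B\ell^2)$ and $y=n^{0.4}$. Since $\lambda y\to\infty$, with probability $1-o(1)$ we have

$${\sum}'H_t\le-\Lambda/2+2n^{0.4}.$$

Moreover $\mathbb E(\sum'E_t)^2\le c\eta^2\sum_t\mathbb EX_t^2\le cn^{1/3}$. Hence $|\sum'E_t|\le n^{0.4}$ with probability $1-o(1)$.

*Step 2: correct decoding makes $\Lambda$ small.* Let $b_t=|U_t^{-1}-u^{-1}|$, which is at most $1$ at unflagged times. Each of

$${\sum}'D_t,\qquad{\sum}'\bigl(w_t-\mathbb E[w_t|\mathcal F_{t-1}]\bigr),\qquad{\sum}'(G_t^2-1),\qquad{\sum}'(b_t-\mathbb E_tb_t)\tag{10}$$

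is a martingale in one of the two filtrations, with second moment $O(n)$. With probability $1-o(1)$, all four are at most $n^{0.6}$ in absolute value.

Let $\mathcal A_n$ be the part of $\mathcal S$ on which these four bounds, the bounds of Step 1, and (8) all hold. Then $\Pr(\mathcal A_n)\ge1-\epsilon_n-o(1)$. On $\mathcal A_n$,

$$(\alpha-1)L\sqrt n+\Lambda/2\le{\sum}'D_t+cn^{0.4}.\tag{11}$$

In particular, $\Lambda\le cn^{0.6}$ on $\mathcal A_n$.

*Step 3: the variance.* At $G_t^2=1$ and $U_t=u$, the value of $w_t$ is $\sigma^2$. Therefore

$$|w_t-\sigma^2-\theta^2(G_t^2-1)|\le cb_t .$$

Since $b_t^2\le(U_t-u)^2/U_t$, Lemma 3(b) and the Cauchy–Schwarz inequality give $\sum'\mathbb E_tb_t\le c\sqrt{n\Lambda}\le cn^{0.8}$ on $\mathcal A_n$. Only $O(n^{1/3})$ times are flagged. Using Lemma 3(d) and the bounds on (10), we obtain

$$\Bigl|{\sum}'\mathbb E[D_t^2|\mathcal F_{t-1}]-n\sigma^2\Bigr|\le cn^{0.8}\quad\text{on }\mathcal A_n .$$

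*Step 4: conclusion.* The variables $(1-J_t)D_t$ have bounded third moments, because $|D_t|\le c(1+G_t^2+Z_t^2)$ at unflagged times. Lemma 7 and (11) give

$$\limsup\Pr(\mathcal A_n)\le1-\Phi\bigl((\alpha-1)L/\sigma\bigr).$$

By (7), this is (9). ∎

### B. Proof of Theorem 2: Direct Part

For rates $\mathbf R\in(0,\infty)^K$ and frequencies $\boldsymbol\varphi\in\mathbb R^K$, put $a_j=e^{R_j+\mathrm i\varphi_j}$. When the $a_j$ are distinct, define the vector $\boldsymbol\Pi(\mathbf R,\boldsymbol\varphi)$ by

$$\Pi_j=(|a_j|^2-1)\prod_{k\ne j}\frac{|\bar a_ja_k-1|^2}{|a_j-a_k|^2}.\tag{12}$$

We call the parameters *Fourier* if $\mathbf R=\mathbf R^0\triangleq(C/K)\mathbf 1$ and $\boldsymbol\varphi$ is one of the $K!$ orderings of $2\pi/K,4\pi/K,\dots,2\pi$. In that case

$$\prod_{k\ne j}|\bar a_ja_k-1|=\frac{u^2-1}{s^{-2}-1},\qquad\prod_{k\ne j}|a_j-a_k|=Ks^{1-K},$$

so $\Pi_j=\mathsf P_K(C)=P$. Put

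$$\mu\triangleq K\mathsf P_K'(C)=2KP(\coth C-1/\kappa).$$

The next two lemmas are proved in Subsections G and H.

**Lemma 4.** *Let $(\mathbf R,\boldsymbol\varphi)$ range over a compact set on which the $R_j$ are positive and the $a_j$ are distinct. For every even $N\le n$ there is a feedback code of length $N$ with the following properties, uniformly in the parameters and the messages.*

(a) *User $j$ has at least $e^{NR_j}/n^2$ messages, and this message set does not depend on $\boldsymbol\varphi$. The error probability is $O(n^{-2})$.*

(b) *The energy $\mathcal E_j=\sum_tX_{jt}^2$ has mean $N\Pi_j+O(1)$ and variance $O(N)$.*

(c) *If the parameters are Fourier, $N/n\to1$ and $y_n\to y$, then*

$$\limsup\Pr\Bigl(\sum_j\mathcal E_j\ge NKP+y_n\sqrt n\Bigr)\le1-\Phi\Bigl(\frac y{\mu\sqrt V}\Bigr).$$

**Lemma 5.** *Let $K\ge3$. Let $\mathbf x,\mathbf e\in\mathbb R^K$ be sufficiently small, with $\sum_je_j=\mu\sum_jx_j$. There are frequency vectors $\boldsymbol\varphi^1,\dots,\boldsymbol\varphi^{K!}$, affine in $(\mathbf x,\mathbf e)$ and equal to the Fourier orderings at $(\mathbf 0,\mathbf 0)$, such that*

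$$\frac1{K!}\sum_{l=1}^{K!}\boldsymbol\Pi(\mathbf R^0+\mathbf x,\boldsymbol\varphi^l)=P\mathbf 1+\mathbf e+O(\|\mathbf x\|^2+\|\mathbf e\|^2).$$

Fix $\mathbf L$ with $L\triangleq\sum_jL_j<\sqrt V\Phi^{-1}(\epsilon)$. Fix $\beta>0$ such that $L+\beta/\mu<\sqrt V\Phi^{-1}(\epsilon)$. We first describe the code without enforcing (4).

The code has three phases. The second has length $n_2=O(\log^3n)$, and the third has length $n_3=2K!\lceil n^{2/3}\rceil$. The first has the largest even length $n_1\le n-n_2-n_3$.

*Phase 1.* Use the code of Lemma 4 with Fourier parameters. Let $\mathcal E_j$ be the energy spent by user $j$, and put $d_j=\lceil\mathcal E_j\rceil-n_1P$.

*Phase 2.* The users take turns sending the binary digits of $\min\{\lceil\mathcal E_j\rceil,\lceil nP\rceil\}$. Each digit is sent as $\pm1$ and repeated $\lceil\log^2n\rceil$ times. All terminals see the same outputs, so they all decode the same values. These values are correct with probability $1-o(1)$. The users fall silent unless the decoded values satisfy

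$$\max_j|d_j|\le\sqrt n\log n,\qquad\sum_jd_j\le-(\mu L+\beta)\sqrt n.\tag{13}$$

*Phase 3.* Put

$$\mathbf x=\frac{\sqrt n\,\mathbf L}{n_3},\qquad e_j=-\frac{d_j}{n_3}+\frac{\sum_kd_k+\mu L\sqrt n}{Kn_3}.$$

Then $\sum_je_j=\mu\sum_jx_j$, and both vectors are $O(n^{-1/6}\log n)$. Divide the phase into $K!$ equal blocks. In block $l$, send fresh parts of the messages with the code of Lemma 4, using the parameters $(\mathbf R^0+\mathbf x,\boldsymbol\varphi^l)$ from Lemma 5.

Only the frequencies depend on the earlier phases, so the message sets are fixed in advance. By Lemma 4(a),

$$\log M_j\ge nC/K+\sqrt nL_j-O(\log^3n).$$

Suppose that (13) holds and that Phase 2 is decoded correctly. Apply Lemma 4(b) conditionally on the first two phases. The total energy of user $j$ is at most

$$n_1P+d_j+n_2+n_3(P+e_j)+O_{\mathrm p}(n^{1/3}\log^2n)\le nP-\frac{\beta\sqrt n}K+O_{\mathrm p}(n^{1/3}\log^2n).$$

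This is below $nP$ with probability $1-o(1)$.

To enforce (4), let an encoder fall silent as soon as its next symbol would exceed its budget. This changes nothing on the paths where all budgets are met. Hence $\epsilon_n$ is at most $o(1)$ plus the probability that (13) fails. By Lemma 4(b), the first condition in (13) fails with probability $o(1)$. Lemma 4(c) handles the second condition and gives

$$\limsup\epsilon_n\le\Phi\Bigl(\frac{L+\beta/\mu}{\sqrt V}\Bigr)<\epsilon .$$

Since $\mathbf L$ was any point of the open half-space, both achievability statements follow. ∎

### C. Supporting Lemmas

The first lemma is the Dubins–Savage inequality [27].

**Lemma 6.** *Let $\xi_1,\dots,\xi_n$ be square-integrable martingale differences with conditional variances $v_t$. For $\lambda,y>0$,*

$$\Pr\Bigl(\sum_t\xi_t\ge y+\lambda\sum_tv_t\Bigr)\le\frac1{1+\lambda y}.$$

The second is a form of the martingale central limit theorem in which the variance is known only on an event. Its proof is a standard stopping argument.

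**Lemma 7.** *For each $n$, let $\xi_1,\dots,\xi_n$ be martingale differences with conditional variances $v_t$ and $\mathbb E|\xi_t|^3\le c$. Let $\sigma>0$, and suppose that $n^{-1}\sum_tv_t\to\sigma^2$ uniformly on events $\mathcal A_n$. If $y_n\to y$, then*

$$\limsup\Pr\Bigl(\mathcal A_n,\ \sum_t\xi_t\ge y_n\sqrt n\Bigr)\le1-\Phi(y/\sigma).$$

*Proof.* Fix $\beta>0$. Let $\tau$ be the largest $t\le n$ with $v_1+\dots+v_t\le n(\sigma^2+\beta)$. The event $\{t\le\tau\}$ is determined at time $t-1$. Hence $\xi_t'=\xi_t1\{t\le\tau\}/\sqrt n$ are martingale differences; call their conditional variances $v'_t$. With $\tilde Z$ an independent standard Gaussian, put

$$\Xi_k=\sum_{t\le k}\xi'_t+\Bigl(\sigma^2+\beta-\sum_{t\le k}v'_t\Bigr)^{1/2}\tilde Z .$$

Integrate out $\tilde Z$ and condition on the past at time $k-1$. For real $\lambda$, this gives

$$\bigl|\mathbb Ee^{\mathrm i\lambda\Xi_k}-\mathbb Ee^{\mathrm i\lambda\Xi_{k-1}}\bigr|\le\mathbb E\Bigl|\mathbb E[e^{\mathrm i\lambda\xi_k'}\mid\text{past}]-e^{-\lambda^2v_k'/2}\Bigr|\le c|\lambda|^3n^{-3/2}.$$

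The last step uses Taylor's theorem, Jensen's inequality, and $0\le e^{-x}-1+x\le x^{3/2}$ for $x\ge0$. Summing over $k$ shows that $\Xi_n$ converges in law to a centred Gaussian of variance $\sigma^2+\beta$.

For large $n$, on $\mathcal A_n$ we have $\tau=n$ and $|\Xi_n-n^{-1/2}\sum_t\xi_t|\le\sqrt{2\beta}\,|\tilde Z|$. The limit superior in the lemma is therefore at most

$$1-\Phi\Bigl(\frac{y-\beta^{1/4}}{\sqrt{\sigma^2+\beta}}\Bigr)+\Pr\bigl(\sqrt{2\beta}\,|\tilde Z|>\beta^{1/4}\bigr).$$

Let $\beta\downarrow0$. ∎

### D. Proof of Lemma 1

Let $\mathcal J$ be the set of binary strings of length $n$ with at most $N=K^2Pn/B^2$ ones. Since $N\le n$,

$$\log|\mathcal J|\le N\log(en/N)\le cnB^{-2}\log B .$$

On $\mathcal S$ we have $J^n\in\mathcal J$. Regard $p_t$, $g_t$ and $m_t$ as functions of the past outputs and of the flags up to time $t$. On impossible histories, define them as if $X_t=0$.

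*First bound.* Let $h(y)=1/(\pi(1+y^2))$. For each fixed string $\omega\in\mathcal J$, the product

$$q_\omega(y^n)=\prod_{t:\,\omega_t=0}p_t(y_t)\prod_{t:\,\omega_t=1}h(y_t)$$

is a probability density on $\mathbb R^n$. Let $\hat\imath=\log\bigl(\prod_t\phi(Z_t)/q_{J^n}(Y^n)\bigr)$. The numerator is the density of $Y^n$ given $W$. Where $\hat\imath\le\tau$ and $J^n\in\mathcal J$, this density is at most $e^\tau\sum_{\omega\in\mathcal J}q_\omega$. The decoding regions are disjoint, so

$$\Pr(\mathcal S,\ \hat\imath\le\tau)\le\frac{e^\tau}M\sum_w\int_{\{\hat W=w\}}\sum_{\omega\in\mathcal J}q_\omega\le\frac{e^\tau|\mathcal J|}M.\tag{14}$$

For all $x,z$ we have $\phi(z)/h(x+z)\le c(1+x^2)$. For $|x|>B\ge2$, the logarithm of the right side is at most $cx^2B^{-2}\log B$. Summing over the flagged times gives $\hat\imath\le\tilde\imath_0+cnB^{-2}\log B$ on $\mathcal S$. Together with (14), this proves the first bound.

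*Second bound.* By the chain rule, the joint density of $(Y^n,J^n)$ equals $\prod_tp_t(y_t)$ times conditional probabilities of flags. Hence the joint density of $(W_j,Y^n,J^n)$ is at most $\prod_tp_t(y_t)$.

Fix the value of $W_j$ and the flag string. Then $e^{\tilde\imath_j}\prod_tp_t(y_t)$ is a probability density in $y^n$. Indeed, its factor at a flagged time is $p_t(y_t)$. Its factor at an unflagged time is

$$\mathcal N\bigl(g_t(y_t);\ \theta s^2(X_{jt}-\eta m_t/K),\ s^2\bigr)\,g_t'(y_t),$$

which is a density in $y_t$ with parameters determined by $y^{t-1}$.

Summing over the values of $W_j$ and over $\mathcal J$ gives $\mathbb E[e^{\tilde\imath_j}1_{\mathcal S}]\le M_j|\mathcal J|$. Markov's inequality completes the proof. ∎

### E. Proof of Lemma 2

Consider one unflagged time and drop the index $t$. Since $p(Y)=\phi(G)/U$, the contribution to $\tilde\imath_0$ is $\frac12(G^2-Z^2)+\log U$. The contribution to $\tilde\imath_j$ is

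$$\frac CK-\frac\kappa{2K}G^2+\theta G\Bigl(X_j-\frac{\eta m}K\Bigr)-\nu\Bigl(X_j-\frac{\eta m}K\Bigr)^2 .$$

Sum over $j$ and substitute $\sum_jX_j=Y-Z$. The contribution to $\alpha\tilde\imath_0-\sum_j\tilde\imath_j$ becomes

$$\begin{aligned}
&\frac{\alpha+\kappa}2G^2-\frac\alpha2Z^2+\alpha\log U-C-\theta G(Y-m)+\theta GZ+\nu\sum_jX_j^2\\
&\qquad-\theta(1-\eta)mG-\frac{\nu\eta}Km(2Y-\eta m)+\frac{2\nu\eta}KmZ .
\end{aligned}$$

By (7) and $\log u=C$, this equals the bracket in the lemma. ∎

### F. Proof of Lemma 3

In (a)–(c) we condition on $\mathcal G_{t-1}$ and drop the index $t$. Thus $Y=X+Z$, with $X$ independent of $Z$ and $|X|\le B$. Let $T=g^{-1}$, so that $Y=T(G)$ and $U=T'(G)$.

(a) The variable $\Phi(G)$ is uniform, so $G$ is standard Gaussian. The distribution function $\mathbb E\,\Phi(y-X)$ lies between $\Phi(y-B)$ and $\Phi(y+B)$. Hence $|g(y)-y|\le B$.

The function $I=\phi\circ\Phi^{-1}$ is concave, since $I''=-1/I$. By Jensen's inequality,

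$$\phi(g(y))=I\bigl(\mathbb E\,\Phi(y-X)\bigr)\ge\mathbb E\,\phi(y-X)=p(y).$$

Thus $g'\le1$, that is, $U\ge1$. Finally, $T$ is increasing and grows linearly, so Gaussian integration by parts gives

$$\mathbb EU=\mathbb E[GY]\le1+B.\tag{15}$$

(b) By (15) and $\mathbb EY=m$,

$$\delta=\mathbb E\,\psi(U)+\frac{\nu\eta(2-\eta)}Km^2,\qquad\psi(v)\triangleq\theta(v-u)-\theta\Bigl(\frac1v-\frac1u\Bigr)-\alpha\log\frac vu .$$

Let $\chi(v)=(v-u)^2/v$. Both $\psi$ and $\chi$ vanish at $u$, and

$$\psi'(v)=\frac{\theta(v-u)(v-u^{-1})}{v^2},\qquad\chi'(v)=\frac{(v-u)(v+u)}{v^2}.$$

For $v\ge1$ we have $(v-u^{-1})/(v+u)\ge(1-u^{-1})/(1+u)>0$. Integrating from $u$ gives $\chi\le c\psi$ on $[1,\infty)$. Since $U\ge1$, part (b) follows.

(c) For $v\ge1$, both $\log^2(v/u)$ and $(v^{-1}-u^{-1})^2$ are at most $\chi(v)$. So the first two terms of $H$ have variance at most $c\delta$. Since $\mathrm{Var}\,Y\le1+B^2$, the last two terms have variance at most $cm^2\le cB\delta$.

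For the middle term, put $\Delta(x)=\int_0^x(T'-u)$. Then $Y-m-uG=\Delta(G)-\mathbb E\Delta(G)$, so

$$\mathbb E\bigl[G^2(Y-m-uG)^2\bigr]\le2\,\mathbb E\bigl[(1+G^2)\Delta(G)^2\bigr].\tag{16}$$

For $|x|\le\ell$ we have $|T(x)-T(0)|\le\ell+2B\le3B$. By the Cauchy–Schwarz inequality,

$$\Delta(x)^2\le\Bigl|\int_0^xT'\Bigr|\cdot\Bigl|\int_0^x\chi(T')\Bigr|\le3B\,\Bigl|\int_0^x\chi(T')\Bigr| .$$

By Fubini's theorem and the bound $1-\Phi(|v|)\le2\phi(v)$,

$$\mathbb E\Bigl|\int_0^G\chi(T')\Bigr|=\int\chi(T'(v))\bigl(1-\Phi(|v|)\bigr)\,dv\le2\,\mathbb E\chi(U)\le c\delta .$$

So the event $\{|G|\le\ell\}$ contributes at most $cB\ell^2\delta$ to the right side of (16). On its complement we use $|\Delta(x)|\le2B+u|x|$, which gives a contribution of at most $cB^2e^{-\ell^2/4}$. This proves (c).

(d) Now condition on $\mathcal F_{t-1}$, which fixes $X$ and $g$. Let $f(z)=\theta g(X+z)-\alpha z/2$, a smooth Lipschitz function. Then $D=Zf(Z)-f'(Z)$. Gaussian integration by parts gives

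$$\mathbb ED=0,\qquad\mathbb ED^2=\mathbb E\bigl[f(Z)^2+f'(Z)^2\bigr],\qquad\mathbb E[GZ]=\mathbb E[U^{-1}].$$

Expanding the two squares yields $\mathbb ED^2=\mathbb Ew$. ∎

### G. Proof of Lemma 4

The construction is that of [7], [10], [26]. We give the details because we need the fluctuations of the energy.

Treat two consecutive real channel uses as one complex use. There are then $h=N/2$ uses, with $\mathbb E|Z_t|^2=2$. Let $A=\mathrm{diag}(a_1,\dots,a_K)$, and define

$$\Omega=\sum_{i\ge1}(A^*)^{-i}\mathbf 1\mathbf 1^TA^{-i},\qquad\text{so that}\quad\Omega_{jk}=\frac1{\bar a_ja_k-1}.$$

The matrix $\Omega$ is positive definite because the $a_j$ are distinct. It satisfies

$$A^*\Omega A=\Omega+\mathbf 1\mathbf 1^T.\tag{17}$$

Let $\Sigma=\Omega^{-1}$. Cauchy's determinant formula reads

$$\det\Omega=\prod_{j<k}|a_j-a_k|^2\Big/\prod_{j,k}(\bar a_ja_k-1).$$

Applying it also to the principal minors gives $\Sigma_{jj}=\Pi_j$. Put $S=\mathbf 1^T\Sigma\mathbf 1$. Taking determinants in (17) gives $1+S=\prod_j|a_j|^2$. Finally, let

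$$\mathbf k=(\Omega+\mathbf 1\mathbf 1^T)^{-1}\mathbf 1=\frac{\Sigma\mathbf 1}{1+S}.$$

User $j$ maps its message to a first input $X_{j1}$ on the square grid of spacing $n|a_j|^{-h}$ in $[0,1]+\mathrm i[0,1]$. This grid has at least $e^{NR_j}/n^2$ points. Afterwards the input vector follows

$$\mathbf X_{t+1}=A(\mathbf X_t-\mathbf kY_t).\tag{18}$$

Each user can compute its own coordinate from the feedback. By (17),

$$\Omega\mathbf X_{t+1}=(A^*)^{-1}(\Omega\mathbf X_t-\mathbf 1Z_t).$$

This recursion is stable. Given the messages, $(\mathbf X_t)$ is therefore a Gaussian process with three properties, for some $\varrho<1$ that is uniform on the compact set:

- its mean is $O(\varrho^t)$;
- its covariance is $2\Sigma+O(\varrho^t)$;
- its cross-covariance at lag $i$ is $O(\varrho^{i})$.

Part (b) follows. The same properties give $\sum_t|X_t|^2=NS+O_{\mathrm p}(\sqrt N)$, where $X_t=\mathbf 1^T\mathbf X_t$.

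By unrolling (18), the receiver can compute $X_{j1}-a_j^{-h}X_{j,h+1}$ from the outputs. Rounding to the grid fails only if $|X_{j,h+1}|\ge n/2$. This has probability $O(n^{-2})$, which proves (a).

For (c), relabel the users so that $\varphi_j=2\pi j/K$. Then $1+S=u^2$. Also $\Omega$ is circulant, so every entry of $\mathbf k$ equals $S/(Ku^2)$. Below, $X$, $Y$ and $Z$ denote the whole sequences, viewed as vectors in $\mathbb R^N$.

From (17) and (18),

$$\mathbf X_{t+1}^*\Omega\mathbf X_{t+1}=\mathbf X_t^*\Omega\mathbf X_t+|Z_t|^2-|Y_t|^2/u^2 .$$

Summing over $t$ gives $\|Y\|^2=u^2\|Z\|^2+O_{\mathrm p}(1)$. It follows that

$$\langle X,Y\rangle=\|Y\|^2-\|Z\|^2-\langle X,Z\rangle=S\|Z\|^2-\langle X,Z\rangle+O_{\mathrm p}(1).$$

Next, (18) gives $s^2|X_{j,t+1}|^2=|X_{jt}-SY_t/(Ku^2)|^2$. Summing over $j$ and $t$,

$$(1-s^2)\sum_j\mathcal E_j=\frac S{Ku^2}\Bigl(2\langle X,Y\rangle-\frac S{u^2}\|Y\|^2\Bigr)+O_{\mathrm p}(1).$$

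Equation (2) says that $S^2=K^2Pu^2(1-s^2)$. Combining these relations, and indexing by real channel uses,

$$\sum_j\mathcal E_j-NKP=KP\sum_{t=1}^N\Bigl(Z_t^2-1-\frac2SX_tZ_t\Bigr)+O_{\mathrm p}(1).$$

The first term on the right is a martingale whose increments have bounded third moments. Its conditional variances sum to

$$K^2P^2\Bigl(2N+\frac{4\|X\|^2}{S^2}\Bigr)=2NK^2P^2\coth C+O_{\mathrm p}(\sqrt N)=N\mu^2V+O_{\mathrm p}(\sqrt N).$$

Lemma 7, applied on events of probability $1-o(1)$, proves (c). ∎

### H. Proof of Lemma 5

Consider the average $\frac1{K!}\sum_l\boldsymbol\Pi(\mathbf R,\boldsymbol\varphi^l)$ as a function of $\mathbf R$ and of all the frequency vectors. It is smooth near the point where $\mathbf R=\mathbf R^0$ and the $\boldsymbol\varphi^l$ are the Fourier orderings. Its value there is $P\mathbf 1$. Let $\mathsf D_R$ and $\mathsf D_\varphi$ be its partial derivatives at that point.

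Relabelling the users permutes the Fourier orderings among themselves. Hence all entries of $\mathbf 1^T\mathsf D_R$ are equal, and the range of $\mathsf D_\varphi$ is invariant under permutations of the coordinates. At $\mathbf R=(r/K)\mathbf 1$, the coordinates of the average sum to $K\mathsf P_K(r)$. Differentiating in $r$ gives $\mathbf 1^T\mathsf D_R=\mu\mathbf 1^T$.

At $\mathbf R=\mathbf R^0$, the factor indexed by $k$ in (12) is

$$1+\frac{\cosh(2C/K)-1}{1-\cos(\varphi_j-\varphi_k)}.$$

As a function of the angle between $a_j$ and $a_k$, it has a strictly negative derivative on $(0,\pi)$. Take $\varphi_j=2\pi j/K$. Since $K\ge3$, users $2$ and $K$ are distinct, and they lie on opposite sides of user $1$ at the angle $2\pi/K<\pi$. Therefore

$$\frac{\partial\Pi_2}{\partial\varphi_1}>0>\frac{\partial\Pi_K}{\partial\varphi_1}.$$

The range of $\mathsf D_\varphi$ thus contains a vector with two unequal coordinates. Subtracting the same vector with these two coordinates exchanged gives a nonzero multiple of a difference of two standard basis vectors. By permutation invariance, the range contains every vector whose coordinates sum to zero.

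By hypothesis, the coordinates of $\mathbf e-\mathsf D_R\mathbf x$ sum to zero. Perturb the frequencies by its image under a fixed linear right inverse of $\mathsf D_\varphi$ on that subspace. Taylor's theorem then gives the lemma. ∎
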